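\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Max{\operatorname{Max}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Pres{\operatorname{Pres}}
\newcommand\KK{\mathbb{K}}
\newcommand\TT{\mathbb{T}}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\GG{\mathbb{G}}
\newcommand\eps{\varepsilon}
\newcommand\st{\mid}
\newcommand\norm[1]{\| #1\|}
\newcommand\LC{\mathrm{LC}}

\begin{document}

\title{Automatic triviality of Banach bundles\\ of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a separable Banach space $F$, an \emph{$F$-bundle} is a countably generated Banach bundle whose fibers are all isometric to $F$. We prove that if $F$ is the Gurari\u\i\ space then every $F$-bundle, over any Hausdorff space, is isometrically trivial. This is a Dixmier--Douady theorem with no hypothesis on the dimension of the base, and its analogue for Hilbert space is false. It implies that the isometry group of the Gurari\u\i\ space is homeomorphic to $\ell_2$. For arbitrary $F$, we show that all $F$-bundles over bases of dimension at most $n$ are locally trivial if and only if $F$ is guarded Fra\"iss\'e and its isometry group is locally $(n-1)$-connected. Among the infinite dimensional spaces that are of the form $L_p(\mu)$ or have no finite cotype, only the spaces $L_p[0,1]$ and the Gurari\u\i\ space have this property, and only the latter retains it over infinite dimensional compact bases.
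\end{abstract}

\tableofcontents

\section{Introduction}

A Banach bundle of constant finite rank on a locally compact Hausdorff space is locally trivial. This was stated by Fell and Doran \cite[p.~129]{FD}. Resende and Santos \cite{RS} derived it from their description of Banach bundles as open quotients of trivial bundles $A\times X$, classified by continuous maps
\[
\kappa:X\to\Max A
\]
into the space of closed subspaces of a Banach space $A$. Their criteria for local triviality are confined to finite rank, and the present paper is about infinite rank. There the dimension no longer determines the fiber, so we fix a separable Banach space $F$. By an \emph{$F$-bundle} we mean a Banach bundle whose fibers are all isometric to $F$ and which has countably many continuous sections spanning a dense subspace of each fiber. The problem is to decide for which $F$, and over which spaces $X$, an $F$-bundle must be locally trivial.

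The classical answer concerns $F=\ell_2$. Dixmier and Douady \cite{DD} proved that $\ell_2$-bundles over finite dimensional paracompact spaces are trivial, and they built one over an infinite dimensional compact space that is not even locally trivial. The same pattern has recurred in operator algebras. Automatic triviality, or local triviality, holds over finite dimensional compact spaces for fields of Cuntz algebras \cite{Dad}, for fields of strongly self-absorbing C*-algebras \cite{DW}, and for W*-bundles with hyperfinite II$_1$ fibers \cite{Oz}. There are C*-algebraic counterexamples in infinite dimension \cite{HRW}, and for other II$_1$ factors there are counterexamples over a convergent sequence \cite{Mom}. For Banach bundles with non-Hilbertian infinite dimensional fibers we know of no earlier theorem of this kind.

Our main result breaks the pattern. It concerns the Gurari\u\i\ space $\GG$, the separable Banach space in which isometric embeddings of finite dimensional spaces extend almost isometrically \cite{Gur,Lus}.
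\begin{itemize}
\item Every $\GG$-bundle is isometrically trivial, whatever the base space (Theorem~\ref{main}). Consequently the isometry group of $\GG$ is homeomorphic to $\ell_2$ (Corollary~\ref{hilbert}).
\end{itemize}
Thus Lusky's uniqueness theorem for $\GG$ holds continuously in arbitrary parameters. The statement about the isometry group is the linear counterpart of Melleray's theorem on the Urysohn space \cite{Mel}. We then solve the problem for arbitrary $F$ over finite dimensional bases, and we show how exceptional $\GG$ is.
\begin{itemize}
\item All $F$-bundles over paracompact spaces of dimension at most $n$ are isometrically locally trivial if and only if $F$ is guarded Fra\"iss\'e, in the sense of C\'uth, de Rancourt and Doucha \cite{CRD}, and its isometry group is locally $(n-1)$-connected (Theorem~\ref{char}). In particular, the Dixmier--Douady theorem holds for $L_p[0,1]$, for all $1\le p<\infty$.
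\item For $c_0$, for $\ell_p$ with $p\ne2$, and for real $C[0,1]$, there are bundles over countable compact spaces that are not locally trivial even as topological vector bundles (Corollary~\ref{classicalfail}).
\item Among the infinite dimensional spaces that are of the form $L_p(\mu)$ or have no finite cotype, $\GG$ is the only one whose bundles over compact metrizable spaces are all isometrically locally trivial (Corollary~\ref{classical}).
\end{itemize}
We do not know whether $\GG$ is the only nonzero separable Banach space all of whose bundles are trivial.

The main theorem is proved by an approximate back and forth construction, modeled on the proofs of uniqueness of $\GG$ by Kubi\'s and Solecki \cite{KS} and Ben Yaacov \cite{BY}. The difficulty is to carry out one step continuously. Upper bounds on norms are convex conditions, so they survive partitions of unity. Lower bounds are not, and this is where dimension usually enters. We replace a lower bound $\norm c>t$ by the stronger, convex condition $\norm{v-c}<\norm v-t$, where $v$ is a long vector chosen locally on the base. The conditions coming from different charts have to be compatible, however many charts overlap. We achieve this by placing the functionals that almost norm the vectors $v$ near different level sets of a single auxiliary norm.

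The characterization for arbitrary $F$ uses Michael's finite dimensional selection theorem, in the way introduced by Dyer and Hamstrom \cite{DH} for completely regular maps. In the last section we return to the analogy drawn in \cite{RS} between $\Max A$ and Grassmannians, and we turn it into a homotopy classification of $F$-bundles.

\section{Preliminaries}

This section reduces questions of triviality to lifting problems.

\paragraph{Banach spaces.}

The scalar field $\KK$ is either $\RR$ or $\mathbb C$, and $\TT$ is the group of scalars of modulus one. The letter $F$ always denotes a nonzero separable Banach space, and $B_F$ is its closed unit ball. An \emph{isometry} is linear and surjective. The isometries of $F$ form a Polish group $\Iso(F)$ under the strong operator topology. A linear map $T$ is an \emph{$\eta$-embedding} if
\[
(1-\eta)\norm v\le\norm{Tv}\le(1+\eta)\norm v\quad\text{for all }v\;.
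\]

The \emph{Gurari\u\i\ space} $\GG$ is the separable Banach space with the following property: if $F_0\subset\GG$ is a finite dimensional subspace, $F_1$ is a finite dimensional normed space containing $F_0$, and $\eta>0$, then the inclusion of $F_0$ extends to an $\eta$-embedding $F_1\to\GG$. This property is all that we shall use about $\GG$.

\paragraph{Bundles.}

A \emph{Banach bundle} $\pi:E\to X$ is understood as in \cite[II.13.4]{FD}. So $X$ is Hausdorff and the norm is continuous on $E$. A family of sections is \emph{total} if its values span a dense subspace of each fiber $E_x$. The bundle is \emph{separable} if it has a countable total family of continuous sections. An \emph{$F$-bundle} is a separable Banach bundle whose fibers are all isometric to $F$.

We use the following standard facts \cite[II.13]{FD}. Given a family of Banach spaces indexed by $X$, a total vector space of sections with continuous norms determines a unique Banach bundle in which these sections are continuous. A section is continuous if and only if it can be approximated by these sections, arbitrarily well, near each point. Hence uniform limits of continuous sections are continuous, and a fiberwise isometry that takes a total family of continuous sections to continuous sections is a homeomorphism.

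An $F$-bundle is \emph{trivial} if there is a homeomorphism $E\to F\times X$ over $X$ that is an isometry on each fiber. It is \emph{topologically trivial} if there is such a homeomorphism that is merely linear on each fiber. Both notions have local versions. Local triviality in \cite{RS} is what we call topological local triviality.

\paragraph{The universal bundle.}

From now on $A=\ell_1$, with its usual basis $(e_j)_{j\ge1}$. For a closed subspace $P\in\Max A$ we write $\norm a_P=d(a,P)$. We give $\Max A$ the closed balls topology of \cite{RS}, which is the coarsest one that makes all the functions $P\mapsto\norm a_P$ continuous. Thus $\Max A$ is a subspace of the compact metrizable space $\mathcal S$ of seminorms on $A$ dominated by the norm, under pointwise convergence. Convergence in $\mathcal S$ can be tested on finitely supported vectors, and it is uniform on compact subsets of $A$. (Essentially the same space is used in \cite{CDDK} to code separable Banach spaces.)

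The spaces $A/P$ are the fibers of the \emph{universal bundle} on $\Max A$, whose topology is determined by the sections $\hat a(P)=a+P$. When we pull it back along a continuous map $\kappa:X\to\Max A$, we keep the notation $\hat a$ and write $\norm a_x$ for $\norm a_{\kappa(x)}$. We define
\[
\Max_F A=\{P\in\Max A\st A/P\text{ is isometric to }F\}\;.
\]

\begin{lemma}\label{universal}
Every separable Banach bundle $E\to X$ has continuous sections $s_j$ such that, for all $x$, every tail of $(s_j(x))$ is a dense subset of the unit ball of $E_x$. The kernels $\kappa(x)$ of the operators $q_x(a)=\sum_ja_js_j(x)$ define a continuous map $X\to\Max A$, and $E$ is isometrically isomorphic to the pullback of the universal bundle along $\kappa$.
\end{lemma}

\begin{proof}
Take the linear combinations of a countable total family with coefficients in a countable dense subfield of $\KK$. List them as $(t_j)$, repeating each infinitely often, and put $s_j=t_j/\max(1,\norm{t_j})$. The operator $q_x$ maps $B_A$ onto a dense subset of the unit ball of $E_x$, so it induces an isometry $A/\kappa(x)\to E_x$. For each $a$ the section $x\mapsto q_x(a)$ is continuous, being a uniform limit of continuous sections. Hence $\norm a_{\kappa(x)}=\norm{q_x(a)}$ is continuous in $x$, and the fiberwise isometries form a homeomorphism.
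\end{proof}

\paragraph{Presentations.}

A \emph{presentation} of $F$ is an operator $u:A\to F$ such that $u(B_A)$ is a dense subset of $B_F$. Equivalently, $u$ induces an isometry $A/\ker u\to F$. Let $\Pres(F)$ be the space of presentations under pointwise convergence. The map $u\mapsto(ue_j)$ identifies it with a $G_\delta$ subset of $B_F^{\NN}$, so it is Polish. The map
\[
\ker:\Pres(F)\to\Max_FA
\]
is a continuous surjection. Its fibers are the orbits of the free continuous action of $\Iso(F)$ by composition. For presentations $u,u_0$ we have
\begin{equation}\label{division}
\norm{gu_0a-u_0a}\le\norm{u_0a-ua}+\norm{gua-u_0a}\;.
\end{equation}
So $g$ is close to $1$ whenever $u$ and $gu$ are both close to $u_0$. It follows that $g$ is a continuous function of the pair $(u,gu)$.

\begin{lemma}\label{lifting}
\begin{enumerate}
\item The pullback of the universal bundle along a continuous map $\kappa:X\to\Max_FA$ is trivial if and only if $\kappa=\ker\circ\chi$ for some continuous map $\chi:X\to\Pres(F)$.
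\item $\Pres(F)$ is an absolute retract for metrizable spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Families of isometries $A/\kappa(x)\to F$ correspond to maps $\chi$ with $\ker\circ\chi=\kappa$. Such a family takes the sections $\hat a$ to continuous sections exactly when $\chi$ is continuous. This proves the first assertion.

For the second, let $C$ be a nonempty closed subset of a metric space $Z$, and let $\varphi:C\to\Pres(F)$ be continuous. By Dugundji's theorem, $\varphi$ extends to a continuous map $(\varphi_j):Z\to B_F^{\NN}$. Choose a sequence $(f_j)$ whose tails are all dense in $B_F$, and put $\tau_j(z)=\min(1,j\,d(z,C))$. Then
\[
z\mapsto\bigl((1-\tau_j(z))\varphi_j(z)+\tau_j(z)f_j\bigr)_j
\]
is a continuous extension of $\varphi$. For $z\notin C$ its value shares a tail with $(f_j)$, so it is a presentation.
\end{proof}

\section{Gurari\u\i\ bundles}

We now prove the main theorem. Nearly all the work is in Lemma~\ref{extension}.

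\paragraph{Tuples and seminorms.}

For $\lambda\in\KK^n$ and an $n$-tuple $c$ of scalars or vectors, write $|\lambda|_1=\sum|\lambda_i|$ and $\lambda\cdot c=\sum\lambda_ic_i$. A tuple of vectors defines the seminorm $N_c(\lambda)=\norm{\lambda\cdot c}$. For seminorms $N,N'$ on $\KK^n$ we put
\begin{align*}
\Delta(N,N')&=\max\{|N(\lambda)-N'(\lambda)|\st|\lambda|_1\le1\}\;,\\
K(N)&=\{z\in\KK^n\st|\lambda\cdot z|\le N(\lambda)\text{ for all }\lambda\}\;.
\end{align*}
The Hahn--Banach theorem gives the following facts.
\begin{enumerate}
\item[(H1)] For each $\lambda$ there is $z\in K(N)$ with $\lambda\cdot z=N(\lambda)$.
\item[(H2)] $K(N_c)$ consists of the tuples $(y(c_i))_i$, where $y$ ranges over the unit ball of the dual space.
\item[(H3)] For $m\le n$, the set $K(N|_{\KK^m})$ is the projection of $K(N)$ to $\KK^m$.
\item[(H4)] If $\Delta(N,N')\le\delta$, each point of $K(N)$ is within $\delta$ of a point of $K(N')$ in the maximum norm.
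\end{enumerate}

\paragraph{Dual balls and peaks.}

Let $Q$ be the unit ball of $A^*$. The norm
\[
\rho(y)=\sum_{j\ge1}2^{-j}|y(e_j)|
\]
on $A^*$ induces the weak* topology on $Q$. For $P\in\Max A$, the set $Q_P$ of functionals in $Q$ that vanish on $P$ is the unit ball of $(A/P)^*$.

\begin{lemma}\label{lsc}
Let $y_0\in Q_{P_0}$ and $\theta>0$. For all $P$ in some neighborhood of $P_0$ there is $y\in Q_P$ with $\rho(y-y_0)<\theta$.
\end{lemma}

\begin{proof}
Choose $r$ with $2^{1-r}<\theta/2$. The seminorm of the tuple $(e_j+P)_{j\le r}$ depends $\Delta$-continuously on $P$. By (H2) and (H4), for $P$ near $P_0$ there is $y\in Q_P$ with $|y(e_j)-y_0(e_j)|<\theta/2$ for all $j\le r$.
\end{proof}

Suppose that $\norm v_P>3$. We say that $y\in Q_P$ is \emph{near the peak of $v$} if
\[
|y(v)|\ge\norm v_P-2\;,
\]
and we then write $\omega_v(y)=y(v)/|y(v)|\in\TT$. The next lemma says that peaks can be put anywhere in the dual ball of $\GG$, and that they are stable. It is a quantitative form of the known density of the extreme points of that ball (cf.\ \cite{BYH}).

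\begin{lemma}\label{peak}
Let $P_0\in\Max_\GG A$, $y_0\in Q_{P_0}$ and $\theta>0$. There is $v\in A$ such that, for all $P$ in some neighborhood of $P_0$, we have $\norm v_P>3$ and every $y\in Q_P$ near the peak of $v$ satisfies
\[
\rho\bigl(y-\omega_v(y)y_0\bigr)<\theta\;.
\]
\end{lemma}

\begin{proof}
Choose $r\ge1$ and $0<\eta<1/4$ with $7\eta+2^{1-r}<\theta$. Let $F_0\subset A/P_0$ be spanned by the classes of $e_1,\dots,e_r$. Embed it isometrically in $F_0\oplus_\infty\KK$ by $f\mapsto(f,y_0(f))$, and put $w_0=(0,1)$. Under this embedding $e_j-y_0(e_j)w_0=(e_j,0)$. Hence $w_0$ and all the vectors $w_0+\mu(e_j-y_0(e_j)w_0)$, with $\mu\in\TT$ and $j\le r$, have norm one. The Gurari\u\i\ property provides $w\in A$ such that
\[
\norm w_P>1-\eta\;,\qquad\norm{w+\mu(e_j-y_0(e_j)w)}_P<1+\eta\quad(\mu\in\TT,\ j\le r)
\]
for $P=P_0$. These inequalities then hold for all $P$ near $P_0$. For such $P$ and any $y\in Q_P$, maximizing over $\mu$ gives
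\[
|y(w)|+|y(e_j)-y_0(e_j)y(w)|<1+\eta\;.
\]
Put $v=w/\eta$, so that $\norm v_P>3$. If $y$ is near the peak of $v$ then $|y(w)|>1-3\eta$. It follows that $|y(w)-\omega_v(y)|<3\eta$ and $|y(e_j)-y_0(e_j)y(w)|<4\eta$. So $|y(e_j)-\omega_v(y)y_0(e_j)|<7\eta$ for all $j\le r$, which gives the result.
\end{proof}

\paragraph{Extension of tuples of sections.}

The following is a version of the Gurari\u\i\ property with parameters.

\begin{lemma}\label{extension}
Let $X$ be a separable metrizable space, and let $E$ be the pullback of the universal bundle along a continuous map $\kappa:X\to\Max_\GG A$. Let $(N_x)_{x\in X}$ be a bounded $\Delta$-continuous family of seminorms on $\KK^n$. Let $0\le m\le n$, and let $b$ be an $m$-tuple of continuous sections of $E$ such that
\[
\Delta\bigl(N_{b(x)},N_x|_{\KK^m}\bigr)\le\delta\quad\text{for all }x\;.
\]
For every $\eps>0$ there is an $n$-tuple $c$ of continuous sections such that, for all $x$,
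\[
\norm{c_i(x)-b_i(x)}\le\delta+\eps\quad(i\le m)\;,\qquad\Delta\bigl(N_{c(x)},N_x\bigr)\le\eps\;.
\]
\end{lemma}

\begin{proof}
By rescaling we may assume that $N_x(\lambda)\le|\lambda|_1$. Then all the points of $K(N_x)$ have coordinates of modulus at most one. We may also assume that $\eps\le1/2$, and it suffices to obtain the conclusion with $7\eps$ in place of $\eps$. Write $Q_x$ for $Q_{\kappa(x)}$, and fix a finite $\eps$-dense subset $\Lambda$ of the unit ball of $(\KK^n,|\cdot|_1)$. The proof has five steps.

\smallskip
\emph{Step 1: local witnesses for the lower bounds.} Let $\lambda\in\Lambda$ and $p\in X$. Choose $z\in K(N_p)$ with $\lambda\cdot z=N_p(\lambda)$. By (H2)--(H4) there is $y\in Q_p$ with $|y(b_i(p))-z_i|\le\delta$ for all $i\le m$. After a small perturbation we have $y\ne0$ and $|y(b_i(p))-z_i|<\delta+\eps$.

The function $(x,y')\mapsto y'(b_i(x))$ is continuous on $\{(x,y')\st y'\in Q_x\}$, because $b_i$ is locally approximated by sections $\hat a$. We claim that there are a number $0<\theta<\eps\rho(y)$ and an open neighborhood $W$ of $p$ such that the following hold for all $x\in W$:
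\begin{enumerate}
\item[(W1)] $\Delta(N_x,N_p)<\eps$.
\item[(W2)] If $y'\in Q_x$ and $\rho(y'-y)<\theta$, then $|y'(b_i(x))-z_i|<\delta+\eps$ for all $i\le m$.
\item[(W3)] For every $r$ in the interval $I=\bigl(\rho(y)-\theta/2,\ \rho(y)-\theta/4\bigr)$ there is $y'\in Q_x$ with $\rho(y'-y)<\theta$ and $\rho(y')=r$.
\end{enumerate}
The first two conditions are obtained by continuity. For the third, use Lemma~\ref{lsc} to shrink $W$ so that each $Q_x$ contains some $y''$ with $\rho(y''-y)<\theta/4$. Then $0<r<\rho(y'')<r+3\theta/4$, and $y'=ry''/\rho(y'')$ is as required.

For each $\lambda\in\Lambda$ pass to a countable locally finite open refinement of the cover by the sets $W$. We obtain a countable family of data
\[
(\lambda_\sigma,p_\sigma,z_\sigma,y_\sigma,\theta_\sigma,I_\sigma,W_\sigma)
\]
satisfying (W1)--(W3). The family $(W_\sigma)$ is locally finite, and for each $\lambda\in\Lambda$ the sets $W_\sigma$ with $\lambda_\sigma=\lambda$ cover $X$.

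\smallskip
\emph{Step 2: separating the witnesses.} Choose \emph{pairwise distinct} numbers $r_\sigma\in I_\sigma$. Fix $\sigma$ and $x_0\in W_\sigma$. By (W3) there is $y_0\in Q_{x_0}$ with $\rho(y_0-y_\sigma)<\theta_\sigma$ and $\rho(y_0)=r_\sigma$. Take a neighborhood $U\subset W_\sigma$ of $x_0$ that meets only finitely many sets $W_\tau$. Take $\theta>0$ such that $\theta<\theta_\sigma-\rho(y_0-y_\sigma)$, and such that $2\theta<|r_\tau-r_\sigma|$ whenever $\tau\ne\sigma$ and $W_\tau$ meets $U$.

Apply Lemma~\ref{peak} to $y_0$ and $\theta$, and shrink $U$ accordingly. We obtain $v\in A$ such that, for all $x\in U$, we have $\norm v_x>3$ and every $y\in Q_x$ near the peak of $v$ satisfies
\begin{enumerate}
\item[(P1)] $\rho(y-\omega_v(y)y_\sigma)<\theta_\sigma$;
\item[(P2)] $|\rho(y)-r_\sigma|<|\rho(y)-r_\tau|$ for all $\tau\ne\sigma$ such that $x\in W_\tau$.
\end{enumerate}
Here (P2) holds because $|\rho(y)-r_\sigma|=|\rho(y)-\rho(\omega_v(y)y_0)|<\theta$.

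For each $\lambda\in\Lambda$ the interiors of the sets $U$ obtained from the indices with $\lambda_\sigma=\lambda$ cover $X$. Pass to a locally finite \emph{closed} refinement. Altogether we obtain a locally finite family of closed sets $C_\alpha$, with indices $\sigma(\alpha)$ and vectors $v_\alpha\in A$. They satisfy $C_\alpha\subset W_{\sigma(\alpha)}$, and (P1) and (P2) hold for $v_\alpha$ and $\sigma(\alpha)$ at every point of $C_\alpha$. Writing $\lambda_\alpha=\lambda_{\sigma(\alpha)}$, the sets $C_\alpha$ with $\lambda_\alpha=\lambda$ cover $X$ for each $\lambda\in\Lambda$.

Suppose that $x\in C_\alpha\cap C_\beta$, and that $y\in Q_x$ is near the peaks of both $v_\alpha$ and $v_\beta$. We claim that
\begin{equation}\label{compatible}
\sigma(\alpha)=\sigma(\beta)\quad\text{and}\quad|\omega_{v_\alpha}(y)-\omega_{v_\beta}(y)|<2\eps\;.
\end{equation}
If the indices were different, (P2) for $\alpha$ would contradict (P2) for $\beta$. Calling the common index $\sigma$, (P1) gives
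\[
|\omega_{v_\alpha}(y)-\omega_{v_\beta}(y)|\,\rho(y_\sigma)<2\theta_\sigma<2\eps\rho(y_\sigma)\;.
\]

\smallskip
\emph{Step 3: a convex problem.} For $x\in X$ let $\Phi(x)$ be the set of $c\in E_x^n$ such that
\begin{enumerate}
\item[(C1)] $\norm{c_i-b_i(x)}<\delta+2\eps$ for all $i\le m$;
\item[(C2)] $\norm{\lambda\cdot c}<N_x(\lambda)+2\eps$ whenever $|\lambda|_1\le1$;
\item[(C3)] $\norm{\hat v_\alpha(x)-\lambda_\alpha\cdot c}<\norm{v_\alpha}_x-N_x(\lambda_\alpha)+4\eps$ whenever $x\in C_\alpha$.
\end{enumerate}
This set is convex. We show that each $c\in\Phi(x)$ satisfies $\Delta(N_c,N_x)\le7\eps$. For $\lambda\in\Lambda$ choose $\alpha$ with $x\in C_\alpha$ and $\lambda_\alpha=\lambda$. Then (C3) and the triangle inequality give $N_c(\lambda)>N_x(\lambda)-4\eps$. By (C2) we have $\norm{c_i}\le2$, so $N_c(\lambda)>N_x(\lambda)-7\eps$ whenever $|\lambda|_1\le1$. The bound in the other direction is (C2). It therefore remains to find a continuous selection of $\Phi$.

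\smallskip
\emph{Step 4: $\Phi(x)$ is nonempty.} Fix $x$, and consider only the finitely many $\alpha$ with $x\in C_\alpha$. We define a function $h:Q_x\to\KK^n$, which need not be continuous.
\begin{itemize}
\item If $y$ is near the peak of some $v_\beta$, choose one such $\beta$ and put $h(y)=\omega_{v_\beta}(y)\,z_{\sigma(\beta)}$.
\item Otherwise use (H2)--(H4) to choose $h(y)\in K(N_x)$ such that $|h_i(y)-y(b_i(x))|\le\delta$ for all $i\le m$.
\end{itemize}
In the first case we apply (P1), (W2) and (W1). In both cases we get
\begin{equation}\label{h12}
|h_i(y)-y(b_i(x))|\le\delta+\eps\;,\qquad|\lambda\cdot h(y)|\le\min\bigl(1,\,N_x(\lambda)+\eps\bigr)
\end{equation}
for $i\le m$ and $|\lambda|_1\le1$. We also claim that, for all $\alpha$ and $y$,
\begin{equation}\label{h3}
|y(v_\alpha)-\lambda_\alpha\cdot h(y)|\le\norm{v_\alpha}_x-N_x(\lambda_\alpha)+3\eps\;.
\end{equation}
If $y$ is not near the peak of $v_\alpha$, the left hand side is at most $\norm{v_\alpha}_x-1$, which suffices. If $y$ is near the peak of $v_\alpha$, then $h(y)$ was defined by some $\beta$, and $\sigma(\beta)=\sigma(\alpha)=:\sigma$ by \eqref{compatible}. Put $t=\lambda_\sigma\cdot z_\sigma=N_{p_\sigma}(\lambda_\sigma)$, so that $0\le t\le1<|y(v_\alpha)|$. By \eqref{compatible}, the left hand side of \eqref{h3} is
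\[
\bigl|\omega_{v_\alpha}(y)|y(v_\alpha)|-\omega_{v_\beta}(y)\,t\bigr|\le|y(v_\alpha)|-t+2\eps\;.
\]
Since $t>N_x(\lambda_\alpha)-\eps$ by (W1), the claim follows.

Now embed $E_x$ isometrically in $\ell_\infty(Q_x)$ by evaluation, and regard $h_1,\dots,h_n$ as elements of the latter space. By \eqref{h12} and \eqref{h3} they satisfy (C1)--(C3) with a margin of $\eps$. Let $F_0\subset E_x$ be spanned by the $b_i(x)$ and the $\hat v_\alpha(x)$, and let $F_1$ be spanned by $F_0$ and the $h_i$. The Gurari\u\i\ property gives an $\eta$-embedding $T:F_1\to E_x$ that fixes $F_0$. If $\eta$ is small enough then $(Th_i)_i\in\Phi(x)$.

\smallskip
\emph{Step 5: gluing.} Given $x_0\in X$, choose $a\in A^n$ with $\hat a(x_0)\in\Phi(x_0)$. The family $(C_\alpha)$ is closed and locally finite, so a point near $x_0$ lies only in sets $C_\alpha$ that contain $x_0$. Hence, by continuity of the norms, $\hat a(x)\in\Phi(x)$ for all $x$ near $x_0$. Since the values of $\Phi$ are convex, a partition of unity combines these local selections into a continuous global one.
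\end{proof}

\paragraph{Triviality.}

We can now go back and forth between two bundles.

\begin{theorem}\label{main}
Every $\GG$-bundle, over any Hausdorff space, is trivial.
\end{theorem}

\begin{proof}
By Lemma~\ref{universal} it suffices to treat the restriction $E$ of the universal bundle to the separable metrizable space $X=\Max_\GG A$. Let $E'$ be the pullback along a constant map $X\to\Max_\GG A$, which is a trivial bundle. Fix a sequence $(j_k)_{k\ge0}$ in which every positive integer occurs infinitely often.

Starting from empty tuples, we construct $n$-tuples $c^n$ and $d^n$ of bounded continuous sections of $E$ and $E'$, respectively, such that
\[
\Delta\bigl(N_{c^n(x)},N_{d^n(x)}\bigr)\le2^{-n}\quad\text{for all }x\;.
\]
If $n=2k$, let $c^{n+1}=(c^n,\hat e_{j_k})$. Obtain $d^{n+1}$ from Lemma~\ref{extension}, applied in $E'$ with $b=d^n$, $N_x=N_{c^{n+1}(x)}$, $\delta=2^{-n}$ and $\eps=2^{-n-1}$. If $n=2k+1$, do the same with the roles of the two bundles exchanged.

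In passing from $n$ to $n+1$, each of the first $n$ entries of either tuple moves by at most $2^{1-n}$, uniformly on $X$. So the $i$-th entries converge uniformly to continuous sections $c_i$ and $d_i$. These satisfy
\[
\Bigl\|\sum\lambda_ic_i(x)\Bigr\|=\Bigl\|\sum\lambda_id_i(x)\Bigr\|
\]
for all finitely supported $\lambda$. The sections $c_{2k+1}$ and $d_{2k+2}$ are uniformly within $2^{1-2k}$ of the sections $\hat e_{j_k}$ of their respective bundles. Hence both families are total. The assignments $c_i(x)\mapsto d_i(x)$ therefore extend to isometries $E_x\to E'_x$, and these form a homeomorphism $E\to E'$.
\end{proof}

\begin{corollary}\label{hilbert}
The space $\Max_\GG A$ is an absolute retract, and $\Iso(\GG)$ is homeomorphic to $\ell_2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{lifting}, the map $\ker$ has a continuous section $\chi$. By \eqref{division}, the map $(g,P)\mapsto g\chi(P)$ is a homeomorphism
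\[
\Iso(\GG)\times\Max_\GG A\to\Pres(\GG)\;.
\]
So both factors are absolute retracts, again by Lemma~\ref{lifting}.

A Polish group that is an absolute neighborhood retract is either a Lie group or an $\ell_2$-manifold \cite{DT}. A contractible Lie group has no nontrivial compact subgroup, whereas $\Iso(\GG)$ contains $\{\pm1\}$. Hence $\Iso(\GG)$ is a contractible $\ell_2$-manifold, and such a manifold is homeomorphic to $\ell_2$ \cite{Hen}.
\end{proof}

\section{Arbitrary fibers and local triviality}

In this section $F$ is arbitrary and the bases have finite covering dimension.

\paragraph{Guarded Fra\"iss\'e spaces.}

Following \cite{CRD}, we call $F$ \emph{guarded Fra\"iss\'e} if it has the following property. For every finite dimensional $F_0\subset F$ and every $\eps>0$, there are $\delta>0$ and a finite dimensional $F_1$ with $F_0\subset F_1\subset F$ such that every $\delta$-embedding $T:F_1\to F$ satisfies $\norm{(T-g)|_{F_0}}<\eps$ for some $g\in\Iso(F)$. For real spaces it is shown in \cite{CRD} that this holds exactly when the isometry class of $F$ is $G_\delta$ in the coding of \cite{CDDK}.

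\begin{lemma}\label{guarded}
The following conditions are equivalent:
\begin{enumerate}
\item $F$ is guarded Fra\"iss\'e;
\item $\ker:\Pres(F)\to\Max_FA$ is an open map;
\item every $F$-bundle over the convergent sequence $\NN\cup\{\infty\}$ is locally trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Let $u\in\Pres(F)$, $m\ge1$ and $\eps>0$. Take $F_1$ and $\delta$ for the span $F_0$ of $ue_1,\dots,ue_m$, and let $R:F_1\to A$ be a linear right inverse of $u$. Let $P=\ker u'$ with $u'\in\Pres(F)$. If $P$ is close enough to $\ker u$, then $u'R$ is a $\delta$-embedding and $\norm{e_j-Rue_j}_P<\eps$ for all $j\le m$. Choose $g$ with $\norm{(u'R-g)|_{F_0}}<\eps$. Then $g^{-1}u'$ has kernel $P$, and $\norm{g^{-1}u'e_j-ue_j}<2\eps$ for all $j\le m$.

$(2)\Rightarrow(3)$. An open surjection between metrizable spaces lifts convergent sequences, so Lemmas~\ref{universal} and~\ref{lifting} apply.

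$(3)\Rightarrow(1)$. Suppose the definition fails for $F_0$ and $\eps$. Choose a presentation $u$ such that $ue_1,\dots,ue_m$ span $F_0$. For each $k\ge m$ there is a $(1/k)$-embedding $T_k$ of the span of $ue_1,\dots,ue_k$ into $F$ with $\norm{(T_k-g)|_{F_0}}\ge\eps/2$ for all $g\in\Iso(F)$, and by rescaling we can arrange that $\norm{T_k}\le1$. Define a presentation $u_k$ by putting $u_ke_j=T_kue_j$ for $j\le k$ and letting the remaining values be dense in $B_F$. Then $\ker u_k\to\ker u$. By (3) and Lemma~\ref{lifting} there are $g_k\in\Iso(F)$ with $g_ku_k\to u$. Hence $\norm{(T_k-g_k^{-1})|_{F_0}}\to0$, a contradiction.
\end{proof}

\paragraph{Finite dimensional bases.}

A topological group is \emph{locally $(n-1)$-connected}, or $\LC^{n-1}$, if every neighborhood $W$ of $1$ contains a neighborhood $W'$ such that all maps $S^k\to W'$ with $0\le k<n$ are null-homotopic in $W$. For $n=0$ the condition is empty.

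We need Michael's selection theorem \cite[Theorem~1.2]{Mi56} in the following form. Let $X$ be paracompact of dimension at most $n$, and let $\Phi$ be a lower semicontinuous map from $X$ to the nonempty closed subsets of a complete metric space $Y$. Suppose that every neighborhood $U$ of a point of $Y$ contains a neighborhood $V$ of that point such that, for all $x$ and all $k<n$, every map $S^k\to\Phi(x)\cap V$ is null-homotopic in $\Phi(x)\cap U$. Then $\Phi$ has a continuous selection near each point of $X$. If in addition its values are $(n-1)$-connected, it has a global continuous selection.

\begin{theorem}\label{char}
For every $F$ and every $n\ge0$ the following conditions are equivalent:
\begin{enumerate}
\item every $F$-bundle over a paracompact space of dimension at most $n$ is locally trivial;
\item every $F$-bundle over a compact metrizable space of dimension at most $n$ is locally trivial;
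\item $F$ is guarded Fra\"iss\'e and $\Iso(F)$ is $\LC^{n-1}$.
\end{enumerate}
If these conditions hold and $\Iso(F)$ is $(n-1)$-connected, the bundles in (1) are trivial.
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$. Let $\kappa:X\to\Max_FA$ be continuous, and put
\[
\Phi(x)=\{u\in\Pres(F)\st\ker u=\kappa(x)\}\;.
\]
These sets are closed and nonempty, and $\Phi$ is lower semicontinuous by Lemma~\ref{guarded}. For each $u\in\Phi(x)$ the map $g\mapsto gu$ is a homeomorphism $\Iso(F)\to\Phi(x)$.

Let $U$ be a neighborhood of $u_0\in\Pres(F)$. Choose neighborhoods $W$ of $1$ and $V$ of $u_0$ with $WV\subset U$, and take $W'\subset W$ as in the definition of $\LC^{n-1}$. By \eqref{division} we can shrink $V$ so that $u,gu\in V$ implies $g\in W'$. Then, for any $u\in\Phi(x)\cap V$,
\[
\Phi(x)\cap V\subset W'u\subset Wu\subset\Phi(x)\cap U\;.
\]
So Michael's theorem applies. By Lemmas~\ref{universal} and~\ref{lifting} it gives both (1) and the last assertion.

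$(1)\Rightarrow(2)$ is obvious.

$(2)\Rightarrow(3)$. By Lemma~\ref{guarded}, $F$ is guarded Fra\"iss\'e. Suppose that $\Iso(F)$ is not $\LC^{n-1}$. Then there are $k<n$, a neighborhood $W$ of $1$, and maps $\varphi_j:S^k\to W$ that converge uniformly to $1$, none of which is null-homotopic in $W$. Let $D$ be the one point compactification of a disjoint union of $(k+1)$-discs $D_j$, and let $\partial D$ consist of their boundaries and the point $\infty$.

Fix $u\in\Pres(F)$. The map $\partial D\to\Pres(F)$ that equals $\varphi_j(\cdot)u$ on $\partial D_j$ and $u$ at $\infty$ is continuous. By Lemma~\ref{lifting} it extends to a continuous map $\psi$ on $D$. Since $\ker\circ\psi$ is constant on $\partial D$, it descends to a map $\kappa$ on $X=D/\partial D$, which is compact metrizable of dimension $k+1\le n$.

By (2), $\kappa$ has a continuous lift $\chi$ near the base point of $X$, and we may assume that $\chi$ takes the value $u$ there. Pull $\chi$ back to $D$. Near $\infty$ we can then write $\psi=\gamma\chi$ with $\gamma$ a continuous map into $\Iso(F)$. We have $\gamma(\infty)=1$ and $\gamma|_{\partial D_j}=\varphi_j$. For large $j$ we get $\gamma(D_j)\subset W$, a contradiction.
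\end{proof}

The condition on the isometry group does not follow from the guarded Fra\"iss\'e property, as the next example shows.

\begin{example}
Let $\KK=\RR$. For $k\ge2$ let $M_k$ be the normed plane whose unit ball is a regular $2k$-gon, and let $F$ be the $\ell_2$-sum of these planes. Since $M_k$ tends to the Euclidean plane, an ultrapower of $F$ has the form $F\oplus_2H$ with $H$ a Hilbert space.

Let $T$ be an isometric embedding of $M_k$ into this ultrapower, with components $T_j$ in the $M_j$ and in $H$. The convex functions $\norm{T_j\,\cdot}^2$ have constant sum on each edge of the polygon, so each is affine there. A nonnegative convex function with affine square is constant. So each $\norm{T_j\,\cdot}$ is constant on the whole polygon, and $T_j$ is a multiple of an isometric embedding. Hence only the component in $M_k$ is nonzero.

It follows that the $\delta$-embeddings $M_k\to F$ approach $\Iso(M_k)$ as $\delta\to0$. Thus $F$ is guarded Fra\"iss\'e, and $\Iso(F)=\prod_k\Iso(M_k)$ is a Cantor set. By Theorem~\ref{char}, $F$-bundles are locally trivial over zero dimensional paracompact bases, but not over all one dimensional compact ones.
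\end{example}

\paragraph{Lebesgue spaces.}

We write $L_p=L_p[0,1]$, always with $1\le p<\infty$. The next lemma is essentially known. See \cite{FLMT} for the first assertion. The contraction in the second goes back to \cite{DD}, and was used for Bochner spaces in \cite{Tal}. We include the proofs in the form we need.

\begin{lemma}\label{Lp}
\begin{enumerate}
\item $L_p$ is guarded Fra\"iss\'e.
\item If $F=L_p([0,1];M)$ for a separable Banach space $M$, then $\Iso(F)$ is contractible and is $\LC^n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=2$ the first assertion follows from the polar decomposition, so let $p\ne2$. By density of step functions it suffices to consider the span $F_0$ of the normalized indicator functions $f_1,\dots,f_m$ of a partition of $[0,1]$ into intervals.

Let $T_k:F_0\to L_p$ be $\delta_k$-embeddings with $\delta_k\to0$. By Lemma~\ref{clarkson}, $\min(|T_kf_i|,|T_kf_j|)\to0$ in $L_p$ for $i\ne j$. Partition $[0,1]$ according to which $|T_kf_i|$ is largest. Restrict $T_kf_i$ to its piece, perturb it so that it does not vanish there, and normalize. For large $k$ this gives unit vectors $f_i^k$ whose supports partition $[0,1]$, with $\norm{f_i^k-T_kf_i}\to0$.

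For any unit vector $f\in L_p$, the measure $|f|^p\,dt$ is a standard atomless probability measure. So there is an isometry from $L_p(\{f\ne0\})$ to $L_p$ that takes $f$ to the constant $1$. Working piece by piece, we obtain $g_k\in\Iso(L_p)$ with $g_kf_i=f_i^k$ for all $i$. Then $\norm{(T_k-g_k)|_{F_0}}\to0$, which proves the first assertion.

For the second, let $0<t\le1$. Put $R_tf(s)=t^{1/p}f(ts)$, and let $V_tf(s)$ be $t^{-1/p}f(s/t)$ on $[0,t]$ and zero elsewhere. For $g\in\Iso(F)$ define isometries
\[
g_tf=V_t\,g\,R_tf+1_{(t,1]}f\;,\qquad g_0=1\;.
\]
The map $(g,t)\mapsto g_t$ is continuous for $t>0$. It is also continuous at $t=0$, because $\norm{g_tf-f}\le2\norm{1_{[0,t]}f}$. Since $g_1=g$, it contracts $\Iso(F)$. It keeps the identity fixed, so by compactness of $[0,1]$ it contracts a small neighborhood of $1$ inside any given one.
\end{proof}

\begin{corollary}\label{Lptrivial}
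Every $L_p$-bundle over a finite dimensional paracompact space is trivial. The same holds for every guarded Fra\"iss\'e space of the form $L_p([0,1];M)$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{Lp} and Theorem~\ref{char}.
\end{proof}

By \cite{CRD}, the second statement covers the real spaces $L_p(L_q)$ with $1\le p\ne q<\infty$, $q\ne2$ and $q\notin(p,2)$.

\section{Obstructions}

We now show that the fibers found so far are the only ones among the classical spaces, and that $\GG$ is the only one of them for which the dimension of the base is irrelevant.

\paragraph{Countable bases.}

Call two Banach spaces \emph{locally equivalent} if every finite dimensional subspace of either admits an $\eta$-embedding into the other for all $\eta>0$. An infinite dimensional space $L_p(\mu)$ is locally equivalent to $L_p$. A space without finite cotype contains the spaces $\ell_\infty^n$ almost isometrically \cite{MP}, so it is locally equivalent to $\GG$. This applies to all infinite dimensional $L_1$-preduals and C*-algebras.

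The first part of the next theorem amounts, by Lemma~\ref{guarded}, to the uniqueness of guarded Fra\"iss\'e spaces with given local structure \cite{CRD}. The second part deals with the weaker notion of local triviality.

\begin{theorem}\label{obstruction}
Let $F$ be locally equivalent to a guarded Fra\"iss\'e space $F'$.
\begin{enumerate}
\item If every $F$-bundle over $\NN\cup\{\infty\}$ is locally trivial, then $F$ is isometric to $F'$.
\item If every $F$-bundle over a countable compact metrizable space is topologically locally trivial, then $F$ is isomorphic to $F'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be a presentation of one of the two spaces. Take contractive $(1/k)$-embeddings $T_k$ of the span of $ue_1,\dots,ue_k$ into the other space, and complete $(T_kue_j)_{j\le k}$ to a presentation $u_k$. Then $\ker u_k\to\ker u$. Hence $\Max_FA$ and $\Max_{F'}A$ have the same closure $Z$ in the compact space $\mathcal S$.

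A separable metrizable open continuous image of a Polish space is Polish \cite[Theorem~8.19]{Ke}. So, by Lemma~\ref{guarded}, $\Max_{F'}A$ is a dense $G_\delta$ subset of $Z$. Under the hypothesis of (1) so is $\Max_FA$, and the two sets meet by Baire's theorem. This proves (1).

For (2), let $Y$ be the set of triples $(C,N,u)$ where $C$ is a positive integer, $N\in Z$, and $u:A\to F$ is an operator with dense range such that
\[
C^{-1}N(a)\le\norm{ua}\le CN(a)\quad\text{for all }a\in A\;.
\]
For fixed $C$ these triples form a $G_\delta$ subset of $Z\times(CB_F)^{\NN}$, so $Y$ is a Polish space. Let $\varpi:Y\to Z$ be the projection. If $\norm\cdot_P\in\varpi(Y)$ then $A/P$ is isomorphic to $F$.

Let $K\subset\Max_FA$ be countable and compact, and let $P_0\in K$. By hypothesis, the universal bundle has a topological trivialization $T_P:A/P\to F$ on a neighborhood of $P_0$ in $K$. The trivialization and its inverse are continuous at the zero vector over $P_0$. Hence $\norm{T_P}$ and $\norm{T_P^{-1}}$ are bounded by one integer $C$ for $P$ near $P_0$. Putting $u_Pa=T_P(a+P)$, we get a continuous local section $P\mapsto(C,\norm\cdot_P,u_P)$ of $\varpi$. By Lemma~\ref{triquotient}, $\varpi(Y)$ meets $\Max_{F'}A$.
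\end{proof}

\begin{corollary}\label{classicalfail}
Let $F$ be $\ell_p$ with $1\le p<\infty$ and $p\ne2$, or a space without finite cotype that is not isomorphic to $\GG$. Then some $F$-bundle over a countable compact metrizable space is not topologically locally trivial. This applies in particular to $c_0$ and to real $C[0,1]$.
\end{corollary}

\begin{proof}
The spaces $L_p$ and $\GG$ are guarded Fra\"iss\'e, by Lemma~\ref{Lp} and by Theorem~\ref{main} together with Lemma~\ref{guarded}. Since $\ell_p$ is not isomorphic to $L_p$ for $p\ne2$, Theorem~\ref{obstruction} gives the first statement.

The space $c_0$ is not isomorphic to $\GG$, because $\GG$ contains every separable Banach space. Real $\GG$ contains every separable $L_1$-predual as a complemented subspace \cite{Woj}, and one of these is not isomorphic to a complemented subspace of any $C(K)$ \cite{BL}. So $\GG$ is not isomorphic to $C[0,1]$.
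\end{proof}

\paragraph{Infinite dimensional bases.}

For $p=2$ the following theorem is due to Dixmier and Douady \cite{DD}. Our proof uses Euler classes, as do the examples in \cite{HRW}.

\begin{theorem}\label{Lpfail}
For every $1\le p<\infty$ there is an $L_p$-bundle over a compact metrizable space that has no nowhere vanishing continuous section. This bundle is not topologically locally trivial.
\end{theorem}

\begin{proof}
Identify $L_p$ with $L_p(\Omega)$, where $\Omega=\prod_{k\ge1}\{\pm1\}$ carries its Haar measure. The group $\Gamma=\prod_{k\ge0}\{\pm1\}$ acts on it by the isometries
\[
(\gamma f)(\xi)=\gamma_0\,f(\gamma_1\xi_1,\gamma_2\xi_2,\dots)\;.
\]
The Walsh function $w_J=\prod_{k\in J}\xi_k$ is an eigenvector with character $\gamma_0\prod_{k\in J}\gamma_k$. Put $n_k=2^{k+1}$, and let $\Gamma$ act on $Y=\prod_{k\ge0}S^{n_k}$ by the antipodal maps of the factors. Let $X=Y/\Gamma=\prod_k\RR P^{n_k}$.

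Consider the Banach bundle on $X$ whose fiber over an orbit consists of the equivariant maps from that orbit to $L_p$, and whose continuous sections are the continuous equivariant maps $Y\to L_p$. Its fibers are isometric to $L_p$. A countable total family is given by the maps $y\mapsto l_0(y_0)\prod_{k\in J}l_k(y_k)\,w_J$, where the $l_k$ are coordinate functions.

Suppose that $s:Y\to L_p\setminus\{0\}$ is continuous and equivariant. The conditional expectations onto the spaces $H_r=\operatorname{span}\{w_J\st J\subset\{1,\dots,r\}\}$ are equivariant, and they converge to the identity uniformly on the compact set $s(Y)$. So for large $r$ we obtain an equivariant map $Y\to H_r\setminus\{0\}$. Fixing the coordinates $y_k$ with $k>r$, we get a nowhere vanishing section of the real vector bundle over $\prod_{k\le r}\RR P^{n_k}$ associated with $H_r$.

Let $d=\dim_\RR\KK$. The top Stiefel--Whitney class of that bundle is
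\[
\prod_{J\subset\{1,\dots,r\}}\Bigl(t_0+\sum_{k\in J}t_k\Bigr)^{d}\ \in\ \mathbb F_2[t_0,\dots,t_r]/(t_0^{n_0+1},\dots,t_r^{n_r+1})\;.
\]
In the lexicographic order with $t_r>\dots>t_0$, the leading monomial of this polynomial is $t_0^d\prod_{k=1}^rt_k^{d2^{k-1}}$, with coefficient one. Its exponents do not exceed the $n_k$, so the class is nonzero. This is a contradiction.

Finally, if the bundle were topologically locally trivial, its nonzero vectors would form a fiber bundle over $X$ with the contractible fiber $L_p\setminus\{0\}$. Over a paracompact base such a fiber bundle has a section \cite{Dold}.
\end{proof}

\begin{corollary}\label{classical}
Let $F$ be infinite dimensional, and either of the form $L_p(\mu)$ with $1\le p<\infty$ or without finite cotype.
\begin{enumerate}
\item All $F$-bundles over finite dimensional compact metrizable spaces are locally trivial if and only if $F$ is isometric to $\GG$ or to some $L_p$.
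\item All $F$-bundles over compact metrizable spaces are locally trivial if and only if $F$ is isometric to $\GG$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{main} and Corollary~\ref{Lptrivial}. Necessity follows from Theorems~\ref{obstruction} and~\ref{Lpfail}.
\end{proof}

\section{Grassmannians}

Lemma~\ref{universal} shows that every $F$-bundle is a pullback from $\Max_FA$. Under the conditions of Theorem~\ref{char} the classifying map is unique up to homotopy, as it is for Grassmannians. Taking $F$ to be a finite dimensional Hilbert space recovers the usual classification of vector bundles.

\begin{theorem}
Let $F$ be guarded Fra\"iss\'e with $\Iso(F)$ locally $n$-connected, and let $X$ be paracompact of dimension at most $n$. Pulling back the universal bundle gives a bijection from the set of homotopy classes of maps $X\to\Max_FA$ to the set of isometric isomorphism classes of $F$-bundles over $X$.
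\end{theorem}

\begin{proof}
The space $X\times[0,1]$ is paracompact of dimension at most $n+1$. By Theorem~\ref{char}, the pullback along a homotopy is therefore a fiber bundle with structure group $\Iso(F)$. Its restrictions to the two ends are isomorphic, so the assignment is well defined. It is surjective by Lemma~\ref{universal}.

For injectivity, let $E$ be an $F$-bundle, and take $(s_j)$ and $\kappa$ as in Lemma~\ref{universal}. Let $\kappa'$ be any map whose pullback is isomorphic to $E$, and let $s'_j$ be the section of $E$ that corresponds to $\hat e_j$. Put
\[
s_j^t=(1-\min(1,jt))\,s'_j+\min(1,jt)\,s_j\qquad(0\le t\le1)\;.
\]
For all $x$ and $t$ the operator $e_j\mapsto s_j^t(x)$ is a presentation of $E_x$, because for $t>0$ this sequence shares a tail with $(s_j(x))$. Its kernel depends continuously on $(x,t)$, as one checks on finitely supported vectors. This is a homotopy from $\kappa'$ to $\kappa$.
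\end{proof}

\appendix

\section{Appendix}

\begin{lemma}\label{clarkson}
Let $1\le p<\infty$ with $p\ne2$, and let $(f_k)$ and $(g_k)$ be bounded sequences in $L_p$ such that
\[
\norm{f_k+g_k}^p+\norm{f_k-g_k}^p-2\norm{f_k}^p-2\norm{g_k}^p\to0\;.
\]
Then $\min(|f_k|,|g_k|)\to0$ in $L_p$.
\end{lemma}

\begin{proof}
By Clarkson's inequality, the function
\[
D(s,t)=|s+t|^p+|s-t|^p-2|s|^p-2|t|^p
\]
on $\KK^2$ does not change sign, and it vanishes only where $st=0$ (see \cite{Lam}). By homogeneity and compactness, for each $\eta>0$ there is $C$ such that
\[
\min(|s|,|t|)^p\le\eta(|s|^p+|t|^p)+C|D(s,t)|\;.
\]
Substitute $f_k$ and $g_k$, integrate, let $k\to\infty$, and then let $\eta\to0$.
\end{proof}

The next argument is adapted from the theory of tri-quotient maps \cite{Mi77,JW}.

\begin{lemma}\label{triquotient}
Let $\varpi:Y\to Z$ be a continuous map from a Polish space to a nonempty metric space, and let $M\subset Z$ be dense. Suppose that for every countable compact $K\subset M$ and every $z\in K$, the map $\varpi$ has a continuous section over a neighborhood of $z$ in $K$. Then $\varpi(Y)$ meets every dense $G_\delta$ subset of $Z$.
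\end{lemma}

\begin{proof}
For an open set $V\subset Y$, let $V^*$ be the set of $z\in M$ with the following property: for every countable compact $K$ with $z\in K\subset M$, there is a continuous section $s$ over a neighborhood of $z$ in $K$ with $s(z)\in V$. Thus $Y^*=M$. If $z\in M\setminus V^*$, we call a set $K$ for which the property fails a \emph{witness}. The intersection of a witness with a closed ball about $z$ is again a witness.

First, if $V=\bigcup_iV_i$ is a countable union of open sets, then $V^*\subset\bigcup_iV_i^*$. Indeed, suppose that $z\in M$ lies in no $V_i^*$. Choose witnesses $K_i$ within distance $1/i$ of $z$. Their union is countable and compact, and it witnesses that $z\notin V^*$.

Second, $V^*$ is open in $M$. Indeed, let $z_i\in M\setminus V^*$ converge to $z\in M$, and choose witnesses $K_i$ within distance $1/i$ of $z_i$. The set $\{z\}\cup\bigcup_iK_i$ is countable and compact. A continuous section near $z$ with $s(z)\in V$ would be defined, with values in $V$, near $z_i$ for large $i$. This is impossible, so $z\notin V^*$.

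Now let $O_0,O_1,\dots$ be dense open subsets of $Z$. Fix a complete metric on $Y$ and put $V_0=Y$. Suppose that $V_k^*\ne\emptyset$. Since $V_k^*$ is open in the dense set $M$, it contains a point $z\in O_k$. Then $z\in(V_k\cap\varpi^{-1}(O_k))^*$. Write $V_k\cap\varpi^{-1}(O_k)$ as a countable union of open sets of diameter at most $2^{-k}$ whose closures it contains. One of them, which we call $V_{k+1}$, satisfies $V_{k+1}^*\ne\emptyset$, and in particular it is nonempty. By completeness the sets $V_k$ have a common point $y$, and $\varpi(y)\in\bigcap_kO_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} I.~Ben Yaacov, \emph{Fra\"iss\'e limits of metric structures}, J. Symb. Log. \textbf{80} (2015), 100--115.

\bibitem{BYH} I.~Ben Yaacov and C.~W. Henson, \emph{Generic orbits and type isolation in the Gurarij space}, Fund. Math. \textbf{237} (2017), 47--82.

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{A predual of $l_1$ which is not isomorphic to a $C(K)$ space}, Israel J. Math. \textbf{13} (1972), 246--254.

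\bibitem{CDDK} M.~C\'uth, M.~Dole\v zal, M.~Doucha, and O.~Kurka, \emph{Polish spaces of Banach spaces}, Forum Math. Sigma \textbf{10} (2022), e26.

\bibitem{CRD} M.~C\'uth, N.~de Rancourt, and M.~Doucha, \emph{Guarded Fra\"iss\'e Banach spaces}, arXiv:2408.12755.

\bibitem{Dad} M.~Dadarlat, \emph{Continuous fields of C*-algebras over finite dimensional spaces}, Adv. Math. \textbf{222} (2009), 1850--1881.

\bibitem{DW} M.~Dadarlat and W.~Winter, \emph{Trivialization of $C(X)$-algebras with strongly self-absorbing fibres}, Bull. Soc. Math. France \textbf{136} (2008), 575--606.

\bibitem{DD} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de C*-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem{DT} T.~Dobrowolski and H.~Toru\'nczyk, \emph{Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. \textbf{12} (1981), 229--235.

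\bibitem{Dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem{DH} E.~Dyer and M.-E. Hamstrom, \emph{Completely regular mappings}, Fund. Math. \textbf{45} (1958), 103--118.

\bibitem{FD} J.~M.~G. Fell and R.~S. Doran, \emph{Representations of $^*$-algebras, locally compact groups, and Banach $^*$-algebraic bundles}, Vol.~1, Academic Press, Boston, 1988.

\bibitem{FLMT} V.~Ferenczi, J.~Lopez-Abad, B.~Mbombo, and S.~Todorcevic, \emph{Amalgamation and Ramsey properties of $L_p$ spaces}, Adv. Math. \textbf{369} (2020), 107190.

\bibitem{Gur} V.~I. Gurari\u\i, \emph{Spaces of universal placement, isotropic spaces and a problem of Mazur on rotations of Banach spaces}, Sibirsk. Mat. \v Z. \textbf{7} (1966), 1002--1013.

\bibitem{Hen} D.~W. Henderson, \emph{Infinite-dimensional manifolds are open subsets of Hilbert space}, Topology \textbf{9} (1970), 25--33.

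\bibitem{HRW} I.~Hirshberg, M.~R\o rdam, and W.~Winter, \emph{$C_0(X)$-algebras, stability and strongly self-absorbing C*-algebras}, Math. Ann. \textbf{339} (2007), 695--732.

\bibitem{JW} W.~Just and H.~Wicke, \emph{Some conditions under which tri-quotient or compact-covering maps are inductively perfect}, Topology Appl. \textbf{55} (1994), 289--305.

\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{KS} W.~Kubi\'s and S.~Solecki, \emph{A proof of uniqueness of the Gurari\u\i\ space}, Israel J. Math. \textbf{195} (2013), 449--456.

\bibitem{Lam} J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem{Lus} W.~Lusky, \emph{The Gurarij spaces are unique}, Arch. Math. (Basel) \textbf{27} (1976), 627--635.

\bibitem{MP} B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

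\bibitem{Mel} J.~Melleray, \emph{Topology of the isometry group of the Urysohn space}, Fund. Math. \textbf{207} (2010), 273--287.

\bibitem{Mi56} E.~Michael, \emph{Continuous selections. II}, Ann. of Math. (2) \textbf{64} (1956), 562--580.

\bibitem{Mi77} E.~Michael, \emph{Complete spaces and tri-quotient maps}, Illinois J. Math. \textbf{21} (1977), 716--733.

\bibitem{Mom} K.~Mommaerts, \emph{A non-locally trivial W*-bundle with fixed factorial fibres}, arXiv:2606.12134.

\bibitem{Oz} N.~Ozawa, \emph{Dixmier approximation and symmetric amenability for C*-algebras}, J. Math. Sci. Univ. Tokyo \textbf{20} (2013), 349--374.

\bibitem{RS} P.~Resende and J.~P. Santos, \emph{Open quotients of trivial vector bundles}, arXiv:1510.06329.

\bibitem{Tal} J.~Talponen, \emph{The isometry group of $L^p(\mu,X)$ is SOT-contractible}, arXiv:0804.4427.

\bibitem{Woj} P.~Wojtaszczyk, \emph{Some remarks on the Gurarij space}, Studia Math. \textbf{41} (1972), 207--210.

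\end{thebibliography}

\end{document}
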